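\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tmix}{t^{\mathrm{mix}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A Dimension Transition for Rowmotion Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{rowmotion Markov chain} of Defant, Li, and Nestoridi is a noisy version of rowmotion on the order ideals of a poset. On the product of chains $[n]^d$, the known bound on its mixing time is exponential in $n^{d-1}$. We show that the mixing time is always polynomial and that its order changes sharply with the dimension. For small values of the parameter $p$, it is of order $\log n$ when $d\in\{2,3\}$ and is $n^{1-o(1)}$ when $d\geq 6$. The lower bound holds for every $p\in(0,1)$; it comes from a trajectory of rowmotion that corrects random erasures occurring at any fixed rate below $1$. We also prove cutoff, for every $p$, on the product of an arbitrary fixed poset with two long chains.

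We then consider the toggle Markov chains on sets of size at most $k$ and on sets of size at least $k$, for which Defant, Li, and Nestoridi asked about cutoff. Each has a phase transition at $k/n=1/(1+p)$. On one side there is cutoff at time $\frac12\log_{1/p}n$ with a bounded window, and on the other the mixing time is at least of order $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Rowmotion with Noise}
Let $J(P)$ be the set of order ideals of a finite poset $P$. We write $\Delta(S)$ and $\nabla(S)$ for the down-set and the up-set generated by $S\subseteq P$. \emph{Rowmotion} is the permutation of $J(P)$ given by $I\mapsto P\setminus\nabla(\max(I))$. Products of chains are among its most studied examples \cite{CF,DPS,SW}; their order ideals are partitions, plane partitions, and higher-dimensional partitions in a box.

Fix $p\in(0,1)$. A \emph{$p$-subset} of a set is obtained by keeping each element independently with probability $p$. One step of the \emph{rowmotion Markov chain} $\bM_{J(P)}$ replaces $I$ by $P\setminus\nabla(S)$, where $S$ is a $p$-subset of $\max(I)$. Defant, Li, and Nestoridi \cite{DLN} introduced this chain and showed that it is irreducible, with stationary distribution $\pi(I)\propto p^{-|I|}$.

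We write $\tmix_P(\varepsilon)$ for the first time at which the total variation distance to $\pi$ is less than $\varepsilon$ from every starting state. The general upper bound in \cite{DLN} has order $(1-p)^{-\mathrm{width}(P)}$. For an $n$-element antichain, the same paper proves \emph{cutoff} at $\frac12\log_{1/p}n$: the mixing time is asymptotic to this quantity for every $\varepsilon$. Its authors asked for better estimates on other lattices and for further instances of cutoff.

Throughout, $p,\varepsilon\in(0,1)$ are fixed, $[n]$ denotes the chain $\{0,1,\ldots,n-1\}$, and size parameters are assumed to be sufficiently large. The letters $c$ and $C$ denote positive constants that depend only on the quantities declared to be fixed.

\begin{example}\label{ex:chain}
If $P=[n]$, then every state jumps to $P$ with probability at least $1-p$, so the mixing time is bounded. For any poset, the empty ideal jumps to $P$ in one step. Thus, the height of $P$ is not in itself an obstacle to fast mixing.
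\end{example}

\subsection{Low Dimensions}
Our first result gives cutoff on rectangles, on plane partitions of bounded height, and more generally on any product with two long chains.

\begin{theorem}\label{thm:two}
Fix a nonempty finite poset $R$ whose longest chain has $h+1$ elements. Let $P=R\times[a]\times[b]$ and $m=\min\{a,b\}$. Then
\[\log_{1/p}m-C\leq\tmix_P(\varepsilon)\leq\log_{1/p}m+h\log_{1/p}\log m+C.\]
In particular, $\bM_{J(P)}$ exhibits cutoff as $m\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $p<1/2$, then
\[\log_{1/p}n-C\leq\tmix_{[n]^3}(\varepsilon)\leq 2\log_{1/(2p)}n+C.\]
\end{theorem}

\subsection{High Dimensions}
In both of the preceding theorems, the noise destroys maximal elements faster than rowmotion creates them. One might expect the same in every dimension once $p$ is small enough. Our main result shows that this is false.

\begin{theorem}\label{thm:slow}
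Fix $d\geq 6$, and let $\theta=1/(\lfloor d/2\rfloor-2)$. For every fixed $p\in(0,1)$, we have
\[\tmix_{[n]^d}(\varepsilon)\geq\frac{cn}{(\log n)^\theta}.\]
\end{theorem}

The proof exhibits a sequence of antichains with the following property. If one erases all but a fraction $p$ of an antichain in the sequence at random and then applies rowmotion, one recovers \emph{exactly} the next antichain, away from the boundary of the box and with high probability. For small $p$, the resulting bound is optimal up to the logarithmic factor.

\begin{theorem}\label{thm:upper}
Fix $d\geq 2$.
\begin{enumerate}
\item If $p\leq 1/(3d^2)$, then $\tmix_{[n]^d}(\varepsilon)\leq Cn$.
\item For every fixed $p\in(0,1)$, we have $\tmix_{[n]^d}(\varepsilon)\leq Cn^d$.
\end{enumerate}
\end{theorem}

For $p\leq1/(3d^2)$, we therefore have
\[\tmix_{[n]^d}(\varepsilon)=\begin{cases}\Theta(\log n)&\text{if }d\in\{2,3\};\\ n^{1-o(1)}&\text{if }d\geq 6.\end{cases}\]
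This transition is not visible in equilibrium. In every dimension, a sample from $\pi$ typically omits only a bounded number of elements of $P$, and the proof of Theorem~\ref{thm:upper} shows that the relaxation time is bounded. Our methods do not decide what happens when $d$ is $4$ or $5$.

The closest earlier work concerns the chain that samples from $\pi$ by adding or removing one randomly chosen element at a time. Greenberg, Randall, and Streib \cite{GRS} proved optimal mixing bounds for it when $d=2$ and when $p$ is small in terms of $d$. For $d=3$ and all $p$, Caputo, Martinelli, and Toninelli \cite{CMT} proved a uniform spectral gap and showed that, up to logarithmic factors, $n$ updates per site are needed and suffice. That chain is local and monotone. The rowmotion Markov chain is neither.

\subsection{Toggle Markov Chains}\label{subsec:toggle}
Let $\KK$ be a family of subsets of $\{1,\ldots,n\}$. The \emph{random toggle} at $x$ acts on $I\in\KK$ as follows. If $x\notin I$, it attempts to add $x$. If $x\in I$, it attempts to remove $x$ with probability $p$. An attempt that would leave $\KK$ is \emph{blocked} and has no effect. One step of the \emph{toggle Markov chain} $\TT(\KK)$ of \cite{DLN} applies the random toggles at $1,\ldots,n$ in turn. Each random toggle is reversible with respect to $\pi(I)\propto p^{-|I|}$, so $\TT(\KK)$ is a systematic scan Metropolis algorithm of the kind studied by Diaconis and Ram \cite{DR}. Taking $\KK=J(P)$ and numbering $P$ by a linear extension gives $\bM_{J(P)}$.

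Two of the three families for which \cite[Section~6]{DLN} asks about cutoff are $\{I:|I|\leq k\}$ and $\{I:|I|\geq k\}$. We treat them together using a sign $\sigma$.

\begin{theorem}\label{thm:size}
Fix $\sigma\in\{1,-1\}$ and $\alpha\in(0,1)$, and let $\rho=1/(1+p)$. Suppose $k/n\to\alpha$, and let $\KK=\{I\subseteq\{1,\ldots,n\}:\sigma|I|\leq\sigma k\}$.
\begin{enumerate}
\item If $\sigma(\alpha-\rho)>0$, then $\big|\tmix_{\TT(\KK)}(\varepsilon)-\frac12\log_{1/p}n\big|\leq C$.
\item If $\sigma(\alpha-\rho)<0$, then $\tmix_{\TT(\KK)}(\varepsilon)\geq cn$.
\end{enumerate}
\end{theorem}

When $\sigma=1$, one can view $k-|I|$ as the load of a carrier that picks up and drops balls. The chain is then the stochastic box-ball system of Keating, Kim, Loeser, and Lyu \cite{KKLL}, run around a ring of $n$ boxes. In the slow phase the load stays small, which keeps the density profile from changing quickly.

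Section~\ref{sec:prelim} fixes conventions and collects three lemmas. We prove Theorem~\ref{thm:slow} in Section~\ref{sec:slow} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:low} contains the proofs of Theorems~\ref{thm:two} and~\ref{thm:three}, and Section~\ref{sec:size} contains the proof of Theorem~\ref{thm:size}. Section~\ref{sec:future} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets}
The complement $\lambda=P\setminus I$ of an order ideal is an order ideal of the dual poset. The classes of posets in our theorems are closed under duality, so we may use the following form of the chain. For $\lambda\in J(P)$, let $A(\lambda)=\min(P\setminus\lambda)$ be the set of \emph{addable} elements. Given $\lambda_t$, set
\[A_t=A(\lambda_t),\qquad S_t=\text{a $p$-subset of }A_t,\qquad\lambda_{t+1}=\Delta(S_t).\]
The stationary distribution is now $\pi(\lambda)\propto p^{|\lambda|}$. We use this notation through Section~\ref{sec:low}.

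Let $\NN=\{0,1,\ldots\}$, and let $\ee_1,\ldots,\ee_d$ be the standard basis of $\ZZ^d$.

\begin{lemma}\label{lem:support}
Let $S\subseteq[n]^d$ and $x\in A(\Delta(S))$. If $x_i>0$, then there exists $s\in S$ such that $s_i=x_i-1$ and $s_j\geq x_j$ for all $j\neq i$.
\end{lemma}

\begin{proof}
Some $s\in S$ satisfies $s\geq x-\ee_i$, and no $s\in S$ satisfies $s\geq x$.
\end{proof}

This shift of coordinate values is closely related to the resonance phenomenon of \cite{DPS}.

Bhatia, Prasad, and Arora \cite{BPA} proved that for fixed $d$, the poset $\NN^d$ has $\exp(O(k^{1-1/d}))$ order ideals of size $k$. Hence, the sum $Z_d(q)=\sum_\lambda q^{|\lambda|}$ over all finite order ideals of $\NN^d$ converges for $0<q<1$.

\begin{lemma}\label{lem:tight}
If $P=[n]^d$ with $d$ fixed, or $P=R\times[a]\times[b]$ with $R$ fixed, then $\pi(\{\lambda:|\lambda|\geq k\})\leq Cp^{k/2}$ for all $k$.
\end{lemma}

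\begin{proof}
The normalizing constant of $\pi$ is at least $1$, so the probability is at most $p^{k/2}\sum_{\lambda\in J(P)}p^{|\lambda|/2}$. The sum is at most $Z_d(\sqrt p)$ in the first case and at most $Z_2(\sqrt p)^{|R|}$ in the second.
\end{proof}

\subsection{Markov Chains}
We use two standard facts \cite{LP}: the worst-case distance to stationarity is nonincreasing in time, and the distance from a given start is at most the probability of not yet having met an independent stationary copy of the chain.

\begin{lemma}\label{lem:couple}
Suppose $\EE|A_t|\leq B$ for all $t\geq t_0$ and all starting states. Then $\tmix_P(\varepsilon)\leq t_0+C$, where $C$ depends only on $B$, $p$, and $\varepsilon$.
\end{lemma}

\begin{proof}
We may assume $t_0$ is an integer. Run an independent stationary copy with addable sets $A'_t$. Let $K=12B/\varepsilon$, and call $t$ \emph{good} if $|A_t|+|A'_t|\leq K$. Each $t\geq t_0$ fails to be good with probability at most $\varepsilon/6$. By Markov's inequality, at least $M$ of the $2M$ times starting from $t_0$ are good with probability at least $1-\varepsilon/3$. At a good time, both copies jump to $\emptyset$ with conditional probability at least $(1-p)^K$. Thus, the copies fail to meet by time $t_0+2M$ with probability at most $\varepsilon/3+(1-(1-p)^K)^M$. This is less than $\varepsilon$ for large $M$.
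\end{proof}

\section{A Self-Correcting Trajectory}\label{sec:slow}

In this section, $P=[n]^d$ with $d\geq6$. Erasures can disturb a trajectory in two ways. An intended addable element may lose the elements that support it in the sense of Lemma~\ref{lem:support}, and the hole left by an erased element may contain an unintended addable element. Our construction uses the first $d-2$ coordinates to provide many supporting elements and the last two to keep addable elements out of the holes.

\subsection{The Construction}
Let $r=\lfloor d/2\rfloor-1$ and $r'=d-2-r$, so that $r'\geq r\geq 2$. For $x\in\ZZ^d$, put
\[\Sigma_1(x)=x_1+\cdots+x_r\quad\text{and}\quad\Sigma_2(x)=x_{r+1}+\cdots+x_{d-2}.\]
Let $N=\lceil(d+2)p^{-1}\log n\rceil$, and let $L$ be the smallest even integer such that $L\geq d$ and $\binom{L/2+r-1}{r-1}\geq N$. Since $\theta=1/(r-1)$, we have $L\leq C(\log n)^\theta$. Set
\[T=\left\lfloor\frac{n-1}{7L}\right\rfloor\geq\frac{cn}{(\log n)^\theta}.\]

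A \emph{$t$-site} is a triple $(a,b,j)\in\ZZ^3$ such that
\[a\equiv b\equiv j\pmod 3\quad\text{and}\quad a+b+j=6T-3t.\]
Its \emph{block} is the set of $x\in\ZZ^d$ satisfying
\[\Sigma_1(x)=La+t,\qquad\Sigma_2(x)=Lb+t,\qquad x_{d-1}=j,\qquad x_d=2T-j.\]
Let $B_t$ be the union of the blocks of all $t$-sites, and let $O_t=\{x\in\ZZ^d:x_i\geq t\text{ for all }i\}$.

\begin{lemma}\label{lem:fits}
For $0\leq t\leq T$, the set $B_t\cap O_t$ is an antichain contained in $P$. Moreover, $B_T\cap O_T$ is nonempty.
\end{lemma}

\begin{proof}
The strictly increasing function $\Sigma_1(x)+\Sigma_2(x)+2Lx_{d-1}+Lx_d$ is constant on $B_t$, so $B_t$ is an antichain. If $x\in O_t$ lies in the block of the $t$-site $(a,b,j)$, then $a,b,j\geq 0$, so $a,b,j\leq 6T$. Every coordinate of $x$ is then at most $7LT\leq n-1$. Finally, $(T,T,T)$ is a $T$-site, and its block meets $O_T$ because $L\geq d$.
\end{proof}

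\subsection{Correcting Erasures}
The next statement is deterministic.

\begin{proposition}\label{prop:correct}
Let $0\leq t<T$, and let $S\subseteq P$ satisfy $S\cap O_t\subseteq B_t$. Suppose that $\lambda=\Delta(S)$ contains every $x\in O_t$ that lies below at least $N$ elements of $B_t$. Then
\[A(\lambda)\cap O_{t+1}=B_{t+1}\cap O_{t+1}.\]
\end{proposition}

\begin{proof}
For $x\in\ZZ^d$, let $u(x)=(\Sigma_1(x)-t)/L$ and $v(x)=(\Sigma_2(x)-t)/L$. Say a $t$-site $(a,b,j)$ \emph{shadows} $x$ if
\[u(x)\leq a,\qquad v(x)\leq b,\qquad x_{d-1}\leq j\leq 2T-x_d.\]
In this case, call $(a-u(x))+(b-v(x))$ the \emph{slack}. The block of $(a,b,j)$ has an element above $x$ if and only if $(a,b,j)$ shadows $x$, and the number of such elements is then
\[\binom{L(a-u(x))+r-1}{r-1}\binom{L(b-v(x))+r'-1}{r'-1}.\]
If the slack is at least $1$, then one of its two summands is at least $1/2$, so this number is at least $N$. Since $O_t$ is an up-set, the hypotheses give the following for every $x\in O_t$:
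\begin{enumerate}
\item[(i)] if $x\in\lambda$, then some $t$-site shadows $x$;
\item[(ii)] if some $t$-site shadows $x$ with slack at least $1$, then $x\in\lambda$.
\end{enumerate}
When $x\in O_{t+1}$, these statements apply to $x$ and to every $x-\ee_i$. Observe also that if $(a,b,j)$ is a $(t+1)$-site, then
\[\omega_1=(a,b+3,j),\quad\omega_2=(a+3,b,j),\quad\omega_3=(a+2,b+2,j-1),\quad\omega_4=(a+1,b+1,j+1)\]
are all $t$-sites.

First, suppose $x\in O_{t+1}$ lies in the block of the $(t+1)$-site $(a,b,j)$. Then $x\in P$ by Lemma~\ref{lem:fits}, and
\[u(x)=a+1/L,\qquad v(x)=b+1/L,\qquad x_{d-1}=j=2T-x_d.\]
A $t$-site shadowing $x$ would have the form $(a',b',j)$ with $a'>a$ and $b'>b$. The congruences would force $a'+b'\geq a+b+6$, whereas $a'+b'=a+b+3$. Hence, $x\notin\lambda$ by (i). On the other hand, $x-\ee_i$ is shadowed by $\omega_1$ if $i\leq r$, by $\omega_2$ if $r<i\leq d-2$, by $\omega_3$ if $i=d-1$, and by $\omega_4$ if $i=d$. The respective slacks are $3-1/L$, $3-1/L$, $4-2/L$, and $2-2/L$. By (ii), every $x-\ee_i$ is in $\lambda$, so $x\in A(\lambda)$.

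Conversely, suppose $x\in A(\lambda)\cap O_{t+1}$, and let $j=2T-x_d$. By Lemma~\ref{lem:support}, there exists $s\in S$ with $s\geq x-\ee_d$ and $s_d=x_d-1$. Then $s\in O_t$, so $s$ lies in the block of a $t$-site, whose last entry must be $j+1$. Write this site as $(a+1,b+1,j+1)$. Then $(a,b,j)$ is a $(t+1)$-site, and
\[u(x)\leq a+1\quad\text{and}\quad v(x)\leq b+1.\]
We will show that $x$ lies in the block of $(a,b,j)$.

Applying (i) to $x-\ee_1$ gives $x_{d-1}\leq j$. If $x_{d-1}<j$, then $\omega_3$ shadows $x$ with slack at least $2$, which contradicts (ii). Thus, $x_{d-1}=j$. If $u(x)\leq a$, then $\omega_1$ shadows $x$ with slack at least $2$, which is again impossible. Thus, $u(x)>a$, and the same argument with $\omega_2$ gives $v(x)>b$.

Now consider a $t$-site shadowing $x-\ee_1$. It has the form $(a',b',j)$ with $b'\geq v(x)>b$. Therefore, $b'\geq b+3$ and $a'\leq a$, so $u(x)-1/L\leq a$. Since $Lu(x)$ is an integer and $u(x)>a$, we obtain $u(x)=a+1/L$. Using $x-\ee_{r+1}$ in place of $x-\ee_1$ gives $v(x)=b+1/L$. Hence, $\Sigma_1(x)=La+t+1$ and $\Sigma_2(x)=Lb+t+1$, so $x\in B_{t+1}$.
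\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Start the chain at $\lambda_0=P\setminus\nabla(B_0\cap O_0)$. By Lemma~\ref{lem:fits}, we have $A_0=B_0\cap O_0$.

Suppose that $A_t\cap O_t=B_t\cap O_t$ for some $t<T$. If $x\in O_t$ lies below at least $N$ elements of $B_t$, then all of those elements belong to $A_t$. Thus, $x\in P$, and the conditional probability that $x\notin\Delta(S_t)$ is at most $(1-p)^N\leq n^{-d-2}$. By a union bound, $S_t$ satisfies the hypotheses of Proposition~\ref{prop:correct} with conditional probability at least $1-n^{-2}$. In that case, $A_{t+1}\cap O_{t+1}=B_{t+1}\cap O_{t+1}$.

It follows that $A_T\cap O_T=B_T\cap O_T\neq\emptyset$ with probability at least $1-1/n$. An order ideal with an addable element in $O_T$ has size at least $T$. By Lemma~\ref{lem:tight}, the distance to stationarity at time $T$ is at least $1-1/n-Cp^{T/2}$, which tends to $1$. Hence, $\tmix_P(\varepsilon)>T$.
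\end{proof}

\section{Upper Bounds in All Dimensions}\label{sec:upper}

In this section, $P=[n]^d$ with $d\geq 2$.

\subsection{Small Probabilities}
We count addable elements with exponential weights, a device used for the single-site chain in \cite{GRS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}, Part (1)]
Let $w(x)=d^{x_1+\cdots+x_d}$, and let $w(S)=\sum_{x\in S}w(x)$. For fixed $s$ and $i$, the elements $x$ with $x_i=s_i+1$ and $x_j\leq s_j$ for all $j\neq i$ have total weight at most
\[d\,(1-1/d)^{-(d-1)}w(s)\leq ed\,w(s).\]
By Lemma~\ref{lem:support}, every element of $A_{t+1}$ other than the origin has this form for some $s\in S_t$ and some $i$. Therefore,
\[\EE\,w(A_{t+1})\leq 1+ed^2p\,\EE\,w(A_t)\leq 1+(e/3)\,\EE\,w(A_t).\]
Since $w(A_0)\leq n^dd^{dn}$, the quantity $\EE|A_t|\leq\EE\,w(A_t)$ is bounded by a constant for all $t\geq Cn$. Now apply Lemma~\ref{lem:couple}.
\end{proof}

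\subsection{Arbitrary Probabilities}
We work in $L^2(\pi)$. The transition matrix $Q$ is a product of the random toggles $T_x$, each $x\in P$ appearing once. On each pair of order ideals $(\lambda,\lambda\sqcup\{x\})$, the operator $T_x$ acts by $\left(\begin{smallmatrix}1-p&p\\1&0\end{smallmatrix}\right)$, and it fixes all other states. It is self-adjoint with eigenvalues $1$ and $-p$. Thus, $T_x=\mathrm{Id}-(1+p)\Pi_x$ for an orthogonal projection $\Pi_x$, and
\begin{equation}\label{eq:proj}
\|\Pi_xg\|^2=\frac1{1+p}\sum_{\lambda:\,x\in\max(\lambda)}\pi(\lambda)\big(g(\lambda)-g(\lambda\setminus\{x\})\big)^2.
\end{equation}
The operators $T_x$ and $T_y$ commute unless one of $x,y$ covers the other.

We need a Poincar\'e inequality, which for $d=3$ follows from \cite{CMT}. We prove it using canonical paths.

\begin{lemma}\label{lem:poincare}
Every $g\colon J(P)\to\mathbb R$ satisfies $\mathrm{Var}_\pi(g)\leq C\sum_{x\in P}\|\Pi_xg\|^2$.
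\end{lemma}

\begin{proof}
Let $q=\sqrt p$. The lexicographically last element $z$ of a nonempty order ideal $\lambda$ is maximal in $\lambda$; put $\partial g(\lambda)=g(\lambda)-g(\lambda\setminus\{z\})$. Write $\lambda\preceq\mu$ if $\lambda$ is a nonempty initial segment of the order ideal $\mu$ in lexicographic order. Then $g(\mu)-g(\emptyset)=\sum_{\lambda\preceq\mu}\partial g(\lambda)$. The Cauchy--Schwarz inequality with weights $q^{|\mu|-|\lambda|}$ yields
\[\mathrm{Var}_\pi(g)\leq\sum_\mu\pi(\mu)\big(g(\mu)-g(\emptyset)\big)^2\leq\frac1{1-q}\sum_{\lambda\neq\emptyset}\pi(\lambda)\,\partial g(\lambda)^2\sum_{\mu\succeq\lambda}q^{|\mu|-|\lambda|}.\]
Fix $\lambda$ with last element $z$. The elements of $\NN^d$ that come after $z$ are partitioned into the $d$ sets
\[U_i=\{x\in\NN^d:x_j=z_j\text{ for }j<i,\text{ and }x_i>z_i\}\cong\NN^{d-i+1}.\]
If $\mu\succeq\lambda$, then $\mu\setminus\lambda$ is the union of the sets $\mu\cap U_i$, and each of these is an order ideal of $U_i$. The inner sum is therefore at most $Z_d(q)^d$, and the lemma follows from \eqref{eq:proj}.
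\end{proof}

To pass from this inequality to the product $Q$, we adapt Anshu, Arad, and Vidick's proof of the detectability lemma \cite{AAV}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}, Part (2)]
Number the elements of $P$ so that $Q=T_{n^d}\cdots T_1$. Let $f=f_0$ have mean zero, and put $f_j=T_jf_{j-1}$ and $\delta_j=\|\Pi_jf_{j-1}\|$. Then
\[\|f\|^2-\|Qf\|^2=(1-p^2)\sum_j\delta_j^2.\]
We have $\|\Pi_jf_j\|=p\delta_j$. For $k>j$, we have $\|\Pi_jf_k\|\leq\|\Pi_jf_{k-1}\|$ if $T_k$ commutes with $T_j$, and $\|\Pi_jf_k\|\leq\|\Pi_jf_{k-1}\|+2\delta_k$ in any case. Hence, $\|\Pi_jQf\|\leq2\sum_k\delta_k$, where $k$ ranges over $j$ and its at most $2d$ neighbors in the Hasse diagram. By Lemma~\ref{lem:poincare},
\[\|Qf\|^2\leq C\sum_j\|\Pi_jQf\|^2\leq 4(2d+1)^2C\sum_k\delta_k^2=C'\big(\|f\|^2-\|Qf\|^2\big).\]
Thus, $\|Qf\|\leq\beta\|f\|$ for a constant $\beta<1$. Taking $f$ to be a centered indicator function shows that the distance to stationarity after $t$ steps from $\lambda$ is at most $\pi(\lambda)^{-1/2}\beta^t$. Since $\pi(\lambda)\geq p^{n^d}/Z_d(p)$, the proof is complete.
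\end{proof}

\section{Logarithmic Mixing in Low Dimensions}\label{sec:low}

\subsection{Lower Bounds}
Let $P=R\times[a]\times[b]$ and $m=\min\{a,b\}$. For $v\in R$, we call $\{v\}\times[a]\times[b]$ the \emph{slice} of $v$.

\begin{lemma}\label{lem:survive}
For every nonempty finite poset $R$, there is a starting state such that
\[\PP(|\lambda_t|<t)\leq\frac{6}{(1-p)mp^t}\quad\text{for all }t\geq0.\]
\end{lemma}

\begin{proof}
Choose a minimal element $v\in R$, and let $\lambda_0=\{(v,x,y):x+y\leq m-2\}$. By minimality, an element of $\lambda_{t+1}$ outside the slice of $v$ lies below an element of $S_t$ outside that slice. It follows by induction that every $(v',x,y)\in A_t$ with $v'\neq v$ satisfies $x+y\leq t$.

Let $G_t=\{(v,x,y)\in A_t:x,y\geq t\}$, so that $|G_0|=m$. List $S_t\cap G_t$ in increasing order of $x$, and let $(v,x,y)$ and $(v,x',y')$ be consecutive in this list. Then $x<x'$ and $y>y'$, so both lower covers of $z=(v,x+1,y'+1)$ belong to $\lambda_{t+1}$. By the preceding paragraph, an element of $S_t$ above $z$ would belong to $G_t$, and it would lie strictly between our two consecutive elements. No such element exists, so $z\in G_{t+1}$. This shows that $|G_{t+1}|\geq|S_t\cap G_t|-1$.

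Now consider $m$ particles. In each round, every particle survives independently with probability $p$, and then one unmarked survivor (if there is one) is marked. The inequality above shows that $|G_t|$ stochastically dominates the number of unmarked survivors after $t$ rounds. The total number of survivors is binomial with mean $\mu=mp^t$, and the expected number of marked survivors is at most $1/(1-p)$. Comparing both numbers with $\mu/2$ by Chebyshev's and Markov's inequalities gives
\[\PP(G_t=\emptyset)\leq\frac4\mu+\frac2{(1-p)\mu}.\]
If $G_t\neq\emptyset$, then $|\lambda_t|\geq t$.
\end{proof}

Take $t=\lfloor\log_{1/p}m\rfloor-K$ for a large constant integer $K$. Lemmas~\ref{lem:tight} and~\ref{lem:survive} show that the distance to stationarity at time $t$ exceeds $\varepsilon$. This proves the lower bound in Theorem~\ref{thm:two} and, with $R=[n]$, the lower bound in Theorem~\ref{thm:three}.

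\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $N_t(v)$ be the expected number of elements of $A_t$ in the slice of $v$. Then $N_0(v)\leq m$. The part of $\lambda_{t+1}$ in this slice is an order ideal of $[a]\times[b]$, generated by the projections of the elements of $S_t$ in the slices of the elements $v'\geq v$. An order ideal of a rectangle with $k$ generators has at most $k+1$ addable elements. Therefore,
\[N_{t+1}(v)\leq1+p\sum_{v'\geq v}N_t(v').\]
In matrix form, $N_{t+1}\leq\mathbf 1+p\zeta N_t$, where $\zeta$ is the zeta matrix of $R$. Since $(\zeta-\mathrm{Id})^{h+1}=0$, the entries of $\zeta^t$ are at most $C(t+1)^h$. Hence,
\[\EE|A_t|\leq C\big(1+m(t+1)^hp^t\big).\]
This is bounded by a constant for $t\geq\log_{1/p}m+h\log_{1/p}\log m$, so Lemma~\ref{lem:couple} gives the upper bound.
\end{proof}

The next proof rests on a familiar property of monomial ideals in three variables (compare \cite[Chapter~3]{MS}), for which we include a direct argument.

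\begin{proof}[Proof of Theorem~\ref{thm:three}]
We claim that $|A(\Delta(S))|\leq 2|S|+1$ for every $S\subseteq[n]^3$. Build an order ideal of $[n]^2$ by starting from $\emptyset$ and adjoining the generators $(s_1,s_2)$ for $s\in S$, one at a time, in weakly decreasing order of $s_3$. Initially there is one addable element. Each element that becomes addable when $(s_1,s_2)$ is adjoined has first coordinate $s_1+1$ or second coordinate $s_2+1$, so there are at most two of them. Thus, at most $2|S|+1$ elements are ever addable.

Every horizontal layer of $\Delta(S)$ occurs at some stage of this process. Hence, for each $x\in A(\Delta(S))$, the element $(x_1,x_2)$ is addable at some stage. The map $x\mapsto(x_1,x_2)$ is injective on antichains, so the claim follows.

Consequently, $\EE|A_{t+1}|\leq2p\,\EE|A_t|+1$. As $|A_0|\leq n^2$, we obtain $\EE|A_t|\leq(2p)^tn^2+1/(1-2p)$. Lemma~\ref{lem:couple} now gives the upper bound.
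\end{proof}

\section{Toggle Markov Chains with a Size Constraint}\label{sec:size}

We return to the notation of Section~\ref{subsec:toggle} and Theorem~\ref{thm:size}. Number the individual random toggles $1,2,\ldots$, so that toggle $s$ acts on the element congruent to $s$ modulo $n$. Let $I_s$ be the state after $s$ toggles. The state after $t$ steps of the chain is $I_{tn}$.

\subsection{The Fast Phase}
We compare $\TT(\KK)$ with the \emph{free chain}, in which all subsets are allowed. In the free chain, the elements evolve independently, and the stationary distribution $\pi_0$ is the law of a $\rho$-subset. By \cite{DLN}, its distance to $\pi_0$ after $\frac12\log_{1/p}n+K$ steps, where $K>1/2$, is at most $\frac12(e^{p^{2K-1}}-1)^{1/2}$ from every start.

\begin{proof}[Proof of Theorem~\ref{thm:size}, Part (1)]
Let $\kappa=\sigma(k-\rho n)$, and fix $\delta>0$ such that $\kappa\geq\delta n$ for large $n$. Since $\pi=\pi_0(\,\cdot\mid\KK)$ and $\pi_0(\KK)\to1$, the distance between $\pi$ and $\pi_0$ tends to $0$.

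Let $X_s=\sigma(|I_s|-\rho n)$. Then $X_s\leq\kappa$, with equality if toggle $s$ is blocked. If $\eta\in\{0,1\}$ records whether an element is present, then its indicator after a free toggle has mean $1-p\eta=\rho-p(\eta-\rho)$. Blocking changes the result by $-\sigma$. Summing over $n$ consecutive toggles, we find that for $s\geq n$,
\begin{equation}\label{eq:X}
X_s=-pX_{s-n}-b_s+M_s,
\end{equation}
where $b_s$ is the number of blocked toggles in $(s-n,s]$ and $M_s$ is a sum of $n$ martingale differences bounded by $1$. By Azuma's inequality, with probability $1-o(1)$ uniformly in $I_0$, we have $|M_s|\leq n^{2/3}$ for all $n\leq s\leq n^2$. Assume this event occurs.

Suppose toggle $s$ is blocked, where $2n\leq s\leq n^2$. Using \eqref{eq:X} twice gives
\[b_s=-\kappa+p^2X_{s-2n}+pb_{s-n}-pM_{s-n}+M_s\leq pb_{s-n}-(1-p^2)\kappa+2n^{2/3}.\]
Hence, $b_{s-n}\geq b_s+\delta'n$, where $\delta'=(1-p^2)\delta/2$. In particular, there is a last blocked toggle $s'$ in $(s-2n,s-n]$, and it satisfies $b_{s'}\geq b_{s-n}\geq b_s+\delta'n$. Since $b$ never exceeds $n$, the passage from $s$ to $s'$ can be repeated at most $1/\delta'$ times. Therefore, no toggle in $[t_1n,n^2]$ is blocked, where $t_1=2\lceil1/\delta'\rceil+2$. From step $t_1$ to step $n$, our chain thus agrees with the free chain started at $I_{t_1n}$ and driven by the same randomness. This proves the upper bound.

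For the lower bound, fix $0<\gamma<\min\{\delta/2,\rho\}$, and choose $I_0$ so that $|I_0\cap\{1,\ldots,j\}|=\lfloor(\rho-\gamma)j\rfloor$ for all $j$. After $tn+j$ toggles of the free chain, where $0\leq j<n$, the size of the state is a sum of $n$ independent indicators with mean
\[\rho n-\gamma\big((-p)^{t+1}j+(-p)^t(n-j)\big)+O(1).\]
This is within $\gamma n+O(1)$ of $\rho n$. By Hoeffding's inequality, the free chain stays in $\KK$ for $n^2$ toggles with probability $1-o(1)$, and it then agrees with our chain. After $t$ steps, its mean size differs from $\rho n$ by $\gamma p^tn+O(1)$. The variance of the size is at most $n/4$, both at time $t$ and under $\pi_0$. By Chebyshev's inequality, the distance to stationarity exceeds $\varepsilon$ when $t\leq\frac12\log_{1/p}n-C$.
\end{proof}

\subsection{The Slow Phase}
Following Wilson \cite{Wilson}, we use a Fourier mode as a test statistic. Let $\phi(s)=\cos(2\pi s/n)$ and $F(I)=\sum_{x\in I}\phi(x)$.

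\begin{lemma}\label{lem:mode}
Suppose $\sigma(\alpha-\rho)<0$ and $I_0$ has the stationary distribution. Then for all $t\geq0$,
\[\EE|F(I_{tn})-F(I_0)|\leq C(1+t/\sqrt n).\]
\end{lemma}

\begin{proof}
Every $I_s$ has the stationary distribution. Let $\ell_s=\sigma(k-|I_s|)\geq0$. For $\beta\in[0,1]$, define
\[(u(\beta),v(\beta))=\begin{cases}(p\beta,\,1-\beta)&\text{if }\sigma=1;\\(1-\beta,\,p\beta)&\text{if }\sigma=-1.\end{cases}\]
If the element about to be toggled is present with probability $\beta$, then $\ell_s$ increases by $1$ with probability $u(\beta)$, and it decreases by $1$ with probability $v(\beta)$ provided that it is positive. Let $u_*=u(k/n)$ and $v_*=v(k/n)$. Our hypothesis implies that $v_*-u_*\geq c$. Comparing consecutive binomial coefficients gives $\PP(\ell_s=i+1)\leq(u_*/v_*)\PP(\ell_s=i)$, so $\EE\,\ell_s^2\leq C$.

Let $\psi_s=\phi(s)-\phi(s+1)$. Then $|\psi_s|\leq C/n$, $|\psi_{s+1}-\psi_s|\leq C/n^2$, and $\sum_{s=0}^{tn-1}\psi_s=0$. With $\bar\ell=u_*/(v_*-u_*)$, summation by parts gives
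\[-\sigma\big(F(I_{tn})-F(I_0)\big)=\sum_{s=1}^{tn}\phi(s)(\ell_s-\ell_{s-1})=\ell_{tn}-\ell_0+\sum_{s=0}^{tn-1}\psi_s(\ell_s-\bar\ell).\]
Split the range of the last sum into at most $3t$ intervals of length at most $n/2$. It suffices to show that each interval contributes $O(n^{-1/2})$ in $L^1$.

Consider an interval beginning at $s_0$. For $s\geq s_0$, let $\FF_s$ be generated by $\ell_{s_0}$ together with the status, before and after toggling, of the elements visited by toggles $s_0+1,\ldots,s$. Let $s$ lie in the interval. Given $\FF_s$, the statuses of the unvisited elements are exchangeable and have a known sum. The next element is therefore present with conditional probability $\beta_s$, the proportion of unvisited elements that are present. There are at least $n/2$ unvisited elements, so given $\ell_{s_0}$, this hypergeometric proportion has mean $(k-\sigma\ell_{s_0})/n$ and variance at most $1/n$. Thus, $\EE(\beta_s-k/n)^2\leq C/n$.

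Let $H_s=\ell_s(\ell_s+1)$. Whether or not $\ell_s=0$, we have
\[\EE(H_{s+1}-H_s\mid\FF_s)=2u(\beta_s)-2\big(v(\beta_s)-u(\beta_s)\big)\ell_s.\]
Consequently,
\[2(v_*-u_*)(\ell_s-\bar\ell)=(H_s-H_{s+1})+D_s+E_s,\]
where the $D_s$ are martingale differences with $\EE D_s^2\leq C$, and $|E_s|\leq C|\beta_s-k/n|(1+\ell_s)$. Multiply by $\psi_s$ and sum over the interval. The first term contributes $O(1/n)$ in $L^1$ by summation by parts. The second contributes $O(n^{-1/2})$ by orthogonality, and the third contributes $O(n^{-1/2})$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, Part (2)]
Let $t=\lfloor\gamma^2n\rfloor$, where $\gamma>0$ is a small constant; the constants $C$ below do not depend on $\gamma$. By Lemma~\ref{lem:mode} and Markov's inequality, there is a starting state $I$ from which
\[\PP\big(|F(I_{tn})-F(I)|>\gamma\sqrt n\big)\leq C\gamma+o(1).\]
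A stationary set is uniform given its size, and its size divided by $n$ tends to $\alpha$ in probability. By the central limit theorem for sampling without replacement \cite{ER}, the stationary law of $F/\sqrt n$ converges to the normal law with mean $0$ and variance $\alpha(1-\alpha)/2$. Hence, the stationary probability that $F$ lies within $\gamma\sqrt n$ of $F(I)$ is at most $C\gamma+o(1)$. The distance to stationarity at time $t$ is therefore at least $1-2C\gamma-o(1)$, which exceeds $\varepsilon$ if $\gamma$ is small enough.
\end{proof}

\section{Future Directions}\label{sec:future}

Several cases are not settled by our results.
\begin{itemize}
\item For small $p$, we know only that the mixing times on $[n]^4$ and $[n]^5$ lie between the orders $\log n$ and $n$. What is the smallest dimension in which logarithmic mixing fails?
\item Does Theorem~\ref{thm:three} extend to all $p<1$ with a different constant, or is there a phase transition in $p$ for plane partitions?
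\item For $d\geq6$, is the mixing time of order exactly $n$ for every $p$, and is there cutoff? To remove the logarithm from Theorem~\ref{thm:slow} with our construction, one would have to control the errors that occur when $L$ is constant.
\end{itemize}

Theorem~\ref{thm:size} leaves open the critical case $\alpha=\rho$ and the true order of the mixing time in the slow phase. In that phase, the chain resembles a driven particle system on a ring. By this analogy, we expect a mixing time of order $n^{3/2}$ and no cutoff, but we have not proved either statement.

\end{document}
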